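\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\mathrm{id}}

\title{On the bordism group for group actions on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

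\begin{abstract}
We show that every closed oriented manifold of dimension at least two carries a faithful smooth action of a finitely generated torsion-free group, supported in a ball, that has infinite order in the bordism group of group actions. We also show, for every $n$, that the product of $n$ copies of Thompson's group acting on the $n$-torus has infinite order. This strengthens a theorem of Mann and Nariman and answers their question about surfaces of higher genus.
\end{abstract}
\maketitle

\section{Introduction}

The bordism theory of diffeomorphisms goes back to Browder \cite{Browder68}, and its groups were determined through the work of Kreck \cite{Kreck}, Melvin \cite{Melvin}, Bonahon \cite{Bonahon} and others. Mann and Nariman \cite{MN1,MN2} proposed to study the same relation with a discrete group in place of a single diffeomorphism.

\begin{defn}
Two smooth orientation preserving actions of a group $\Gamma$ on closed oriented $n$-manifolds $M_1$ and $M_2$ are \emph{bordant} if together they extend to a smooth action on a compact oriented manifold with boundary $M_1\sqcup -M_2$. The resulting group of bordism classes is denoted $\Delta(n,\Gamma)$.
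\end{defn}

We are interested in actions by elements of $\Diff_0(M)$, the group of diffeomorphisms isotopic to the identity. Each such element extends over a collar, so an obstruction can only come from the relations of $\Gamma$. Ghys \cite{Ghys91} showed that the action of the whole group $\Diff_0(S^n)$ does not extend to the ball. Chen and Mann \cite{CM} showed that the restriction $\Diff^r_0(W)\to\Diff^r_0(\partial W)$ has no continuous section for compact $W$ with connected boundary and $r\ge1$. For $r=\infty$, continuity is automatic by a theorem of Hurtado \cite{Hurtado}.

Much less is known for finitely generated groups. There are examples on odd-dimensional spheres that do not extend to the ball, and a torsion-free example on the circle that does not extend to the disc \cite{Mann}. The main theorem of \cite{MN2} concerns the smooth realization $G'\subset\Diff_0(S^1)$ of Thompson's group $T$ due to Ghys and Sergiescu \cite{GS}. It states that the product action of $G'\times G'$ on the torus is nonzero in $\Delta(2,G'\times G')$. The proof uses geometrization and diffeomorphisms of finite order. The latter do not exist in $\Diff_0(\Sigma_g)$ for a surface of genus $g\geq2$, and \cite[Problem 1.9]{MN1} asks whether this group has a finitely generated subgroup whose action is not nullbordant.

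\subsection*{Results}
For an open set $U\subset\bR^n$, let $\cD(U)$ be the group of smooth diffeomorphisms of $\bR^n$ that are isotopic to the identity by an isotopy with compact support in $U$. This group is torsion-free, since a finite order diffeomorphism of a connected manifold is trivial if it is the identity on an open set. Our main result gives one subgroup in each dimension that works for all manifolds.

\begin{thm}\label{main}
For every $n\ge2$ there is a finitely generated group $\Gamma_n\subset\cD(\bR^n)$ with the following property. Let $W$ be a compact $(n+1)$-manifold and let $e_1,\dots,e_k\colon\bR^n\to\partial W$ be smooth embeddings with disjoint images. Let $\gamma\in\Gamma_n$ act on $\partial W$ by $e_i\gamma e_i^{-1}$ on the image of $e_i$, and trivially outside these images. If this action extends to an action on $W$ by $C^r$ diffeomorphisms for some real $r>1$, then $k$ is even. If moreover $W$ is oriented, then exactly half of the $e_i$ preserve orientation.
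\end{thm}

\begin{cor}\label{bordism}
Let $M$ be a nonempty closed oriented manifold of dimension $n\ge2$.
\begin{enumerate}[(1)]
\item There is a faithful action $\Gamma_n\to\Diff_0(M)$, supported in a ball, of infinite order in $\Delta(n,\Gamma_n)$.
\item There is a finitely generated torsion-free group $\Gamma_n^*$, independent of $M$, such that the actions $\Gamma_n^*\to\Diff_0(M)$ generate a subgroup of infinite rank in $\Delta(n,\Gamma_n^*)$.
\end{enumerate}
\end{cor}

Taking $M=\Sigma_g$ solves the problem of \cite{MN1} quoted above. Taking $M=S^n$ answers, for $n\geq2$ and $r>1$, Mann's questions \cite[Questions 3.3 and 4.1]{Mann} on even-dimensional spheres and on torsion-free groups. Theorem \ref{main} also removes the continuity hypothesis from the result of Chen and Mann when $r>1$ and $\dim\partial W\ge2$.

For Thompson's group we have a second argument, which works in class $C^1$. The case $n=2$, $k=1$ of the next statement is the theorem of \cite{MN2}.

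\begin{thm}\label{Thompson}
Let $n,k\ge1$. The product action of $(G')^n$ on $k$ equally oriented copies of the torus $T^n$ does not extend to a $C^1$ action on any compact oriented manifold that they bound. In particular, the action on $T^n$ has infinite order in $\Delta(n,(G')^n)$.
\end{thm}

\begin{rem}
Both theorems fail for actions by homeomorphisms. An action supported in a ball can be coned off inside a collar, and the action on $T^n$ can be coned off to $D^2\times T^{n-1}$.
\end{rem}

The idea behind Theorem \ref{main} is to replace torsion by torsion of germs. We first show that suitable elements of $\cD(U)$ must act trivially near the global fixed points of any $C^r$ action. It follows that a group of linear maps, cut off so as to have compact support, satisfies its original relations near each point $e_i(0)$ of $W$. Its fixed set there is a curve running into the interior. We show that this curve can only end at another point $e_j(0)$.

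Studying an extension through fixed sets of finite order elements is an idea of Ghys \cite{Ghys91}, developed in \cite{Mann,MN1,MN2}. We also use the method of iterated commutators from \cite{Ghys93}, and the stability arguments of Thurston \cite{ThurstonReeb} and Stowe \cite{Stowe}.

\section{Commutators of diffeomorphisms near a fixed point}

In this section and the next, $n\ge2$ and $r=1+\theta$ with $0<\theta<1$. Thus $C^r$ maps have locally $\theta$-H\"older derivative. Manifolds may have boundary. The groups we construct do not depend on $r$.

\begin{prop}\label{stability}
Let $U\subset\bR^n$ be open and connected, and let $E\subset\cD(U)$ be finite. There is a finitely generated group $H$, with $E\subset H\subset\cD(U)$, such that the following hold for every $r$.
\begin{enumerate}[(a)]
\item In any $C^r$ action of $H$ on a manifold, each element of $E$ is the identity on a neighborhood of $\Fix(H)$.
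\item In any $C^r$ action of $H$ on a connected $1$-manifold that fixes a boundary point, each element of $E$ acts trivially.
\end{enumerate}
\end{prop}

We call such a group $H$ an \emph{envelope} of $E$ in $\cD(U)$. The proof uses Thurston's theorem that $\cD(U)$ is simple for connected $U$ \cite{ThurstonSimple,Banyaga}, and Malcev's theorem that finitely generated linear groups are residually finite. It also uses the lemma below. The analytic version of this lemma is due to Ghys \cite{Ghys93}, and a $C^2$ version in dimension one appears in \cite{ER}.

For a subset $S$ of a group, put $S_0=S\cup S^{-1}$ and $S_{k+1}=\{[f,g]: f,g\in S_k\}$, where $[f,g]=fgf^{-1}g^{-1}$. Each $S_k$ is closed under inversion.

\begin{lem}\label{commutators}
Let $S$ be a finite set of $C^r$ diffeomorphisms of a manifold, all fixing a point $z$ and having the identity as derivative there. Then there is a neighborhood of $z$ on which the elements of $S_k$ converge uniformly to the identity as $k\to\infty$.
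\end{lem}

\begin{proof}
Take a chart centered at $z$, modeled on a Euclidean space or half-space. Let $U_k$ be the convex set $\{|x|<1+2^{-k}\}$ in this model. Choose $\kappa>0$ with $256\kappa^\theta\le1$, and put
\[
\epsilon=\kappa/2,\qquad \eta=\epsilon/32,\qquad d_k=\eta\kappa^k,\qquad h_k=256^k\eta .
\]
Writing $[\,\cdot\,]_\theta$ for the H\"older seminorm, we prove by induction that every $f\in S_k$ satisfies
\begin{equation}\label{estimates}
|f-\id|\le d_k,\qquad \|Df-I\|\le\epsilon,\qquad [Df]_\theta\le h_k\qquad\text{on }U_k .
\end{equation}
For $k=0$ this holds after rescaling the chart. Indeed, for $x\mapsto f(tx)/t$ all three quantities are $O(t^\theta)$ as $t\to0$.

Assume \eqref{estimates} for $k$. Let $f=\id+u$ and $g=\id+v$ belong to $S_k$, and let $c=[f,g]$. For $x\in U_{k+1}$ put $y=f^{-1}g^{-1}(x)$. Since $4d_k\le2^{-k-1}$, the points $y$, $f(y)$, $g(y)$ and $c(x)$ all lie in $U_k$. We have
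\[
c(x)-x=fg(y)-gf(y)=\bigl(u(gy)-u(y)\bigr)-\bigl(v(fy)-v(y)\bigr),
\]
which has norm at most $2\epsilon d_k=d_{k+1}$. Next,
\[
Dc(x)-I=\bigl(Df(gy)Dg(y)-Dg(fy)Df(y)\bigr)\,D(f^{-1}g^{-1})(x).
\]
Replacing $gy$ and $fy$ by $y$ changes the first factor by at most $4h_kd_k^\theta$, and what remains has norm at most $2\epsilon^2$. The second factor has norm at most $4$. Hence
\[
\|Dc-I\|\le16h_kd_k^\theta+8\epsilon^2\le16\eta+8\epsilon^2\le\epsilon .
\]
Finally, $Dc$ is a product of four factors $(D\phi)\circ\psi$, where $\phi\in S_k$ and $\psi$ is a composition of at most three elements of $S_k$. Each factor has norm at most $2$, and it has seminorm at most $8h_k$ because $\psi$ is $8$-Lipschitz. So $[Dc]_\theta\le4\cdot2^3\cdot8h_k=h_{k+1}$.

This proves \eqref{estimates}, and the lemma holds on $\{|x|<1\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stability}]
A finitely generated subgroup of $\cD(U)$ that contains an envelope is again an envelope. So it suffices to treat single elements, and the elements that have an envelope form a normal subgroup. By simplicity, we only need to find one nontrivial such element.

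First we claim that every $f\in\cD(U)$ lies in a finitely generated subgroup all of whose finite-dimensional linear representations kill $f$. The elements with this property also form a normal subgroup, so again one nontrivial example is enough. Take noncommuting $a,b\in\cD(U)$ supported in a small ball $D$, and take $t\in\cD(U)$ with $t^j(D)\cap D=\emptyset$ for all $j\ge1$. Then $t^jat^{-j}$ commutes with $b$ for all $j\geq1$. Hence $[a,b]$ dies in every finite quotient of $\langle a,b,t\rangle$, and by Malcev's theorem it dies in every linear representation. This proves the claim.

Now take five disjoint small closed balls $D_1,\dots,D_5\subset U$ of equal radius. Let $a_1\in\cD(U)$ be nontrivial and supported in $D_1$, and let $a_i$ be its translate to $D_i$. Since $n\ge2$, for each $\pi$ in the alternating group $A_5$ there is $g_\pi\in\cD(U)$ that carries every $D_i$ to $D_{\pi(i)}$ by a translation. Then $g_\pi a_ig_\pi^{-1}=a_{\pi(i)}$. Let $S=\{g_\pi:\pi\in A_5\}$. Every element of $A_5$ is a commutator, so for all $k$ and $i$ there is $c_{k,i}\in S_k$ with
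\[
c_{k,i}\,a_1=a_i\,c_{k,i}.
\]
Suppose that $H_0=\langle S,a_1,\dots,a_5\rangle$ acts by $C^r$ diffeomorphisms and fixes a point $z$, and that the elements of $S_1$ have trivial derivative at $z$. Apply Lemma \ref{commutators} to $S_1$ and let $k\to\infty$ in the last equation. We find that $a_1,\dots,a_5$ all agree near $z$.

By the claim, there is a finitely generated $H$, with $H_0\subset H\subset\cD(U)$, whose linear representations all kill $S$. We check that $H$ is an envelope of the nontrivial element $a_2^{-1}a_1$. For (a), apply the previous paragraph at any $z\in\Fix(H)$.

For (b), identify the $1$-manifold with $[0,1]$ or $[0,1)$, with $0$ fixed. The set of points where the $a_i$ do not all agree is $H_0$-invariant, since the $a_i$ commute and are permuted by the $g_\pi$. If this set is nonempty, its infimum $z$ is fixed by $H_0$. The derivative at $z$ takes values in an abelian group, so it is trivial on $S_1$. Then the $a_i$ agree near $z$, contrary to the choice of $z$.
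\end{proof}

\section{On arcs of fixed points}

In this section we prove Theorem \ref{main}. Write $B_t$ for the open ball of radius $t$ about $0$, and put $\bR^n_*=\bR^n\setminus\{0\}$. An \emph{extension} of a subgroup of $\cD(\bR^n)$ will mean a $C^r$ action on a compact $(n+1)$-manifold $W$ whose restriction to $\partial W$ is as in Theorem \ref{main}. We call the points $e_i(0)$ the \emph{centers}, and use the same letter for a group element and its action on $W$. A submanifold is \emph{neat} if it is transverse to $\partial W$ and its boundary is its intersection with $\partial W$.

We begin with a finitely presented subgroup $Q$ of the universal cover of $\SL_n(\bR)$, with a finite generating set $\Sigma$. The matrix of $s\in Q$ is denoted $\bar s$.
\begin{itemize}
\item For $n\ge3$, let $Q$ be the preimage of the group of signed permutation matrices of determinant $1$. This group is finite, and we take $\Sigma=Q$.
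\item For $n=2$, let $Q$ be the preimage of the $(2,3,7)$ triangle group,
\[
Q=\langle q_1,q_2,q_3\mid q_1^2=q_2^3=q_3^7=q_1q_2q_3\rangle
\]
(see \cite[\S3]{Milnor}). This group is perfect, and the central element $c=q_1q_2q_3$ has $\bar c=-I$. We take $\Sigma=\{q_1,q_2,q_3,c\}$.
\end{itemize}

Let $\gamma(t)$, $0\le t\le1$, be a smooth path in $\SL_n(\bR)$ starting at $I$. Let $\beta$ be a compactly supported smooth function equal to $1$ near $0$. The time-one map of the vector field $\beta(x)\gamma'(t)\gamma(t)^{-1}x$ lies in $\cD(\bR^n)$ and agrees with $\gamma(1)$ near $0$. For fixed $\beta$, concatenation of paths corresponds to composition. Changing $\beta$, or changing $\gamma$ by a homotopy rel endpoints, moves the time-one map by an isotopy that is stationary near $0$ and outside a compact set. So it changes this map by an element of $\cD(\bR^n_*)$.

Apply this construction to paths representing the generators, with a single $\beta$ equal to $1$ on a large ball. We obtain $b>1$ and elements
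\[
f_s\in\cD(B_b),\qquad f_s=\bar s\ \text{ on }B_1\qquad(s\in\Sigma).
\]
Let $L$ be the group they generate. Evaluating a finite set of defining relators of $Q$ on the $f_s$ gives a finite set $\cR\subset L$. Relators correspond to nullhomotopic loops, so $\cR\subset\cD(\bR^n_*)$.

Call a representation of $Q$ on a real vector space of dimension $n+1$ \emph{standard} if
\begin{itemize}
\item for $n\ge3$, it is the sum of $s\mapsto\bar s$ and a trivial line;
\item for $n=2$, the eigenvalues of $c$ are $-1,-1,1$.
\end{itemize}
Given an extension of $L$, suppose that $w\in\Fix(L)$ and that each element of $\cR$ is the identity near $w$. Then $Q$ acts on the germ of $W$ at $w$, and hence on $T_wW$. We call such a point \emph{regular} if this representation is standard, and we write $Y$ for the set of regular points.

\begin{prop}\label{arcs}
For every finite set $E\subset\cD(\bR^n_*)$ there is a finitely generated group $\Lambda$, with $L\cup E\subset\Lambda\subset\cD(\bR^n)$, such that the following holds in any extension of $\Lambda$. Each center $o$ is regular, and the component $\alpha$ of $Y$ containing $o$ is a compact neat arc joining $o$ to another center. Moreover, every element of $E$ is the identity near $\alpha$.
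\end{prop}

We need three lemmas. For $n\geq3$, call $P\subset\Sigma$ \emph{admissible} if the group $\bar P$ generated by its matrices fixes no nonzero vector. For $n=2$, only $P=\{c\}$ is called admissible. In both cases $\bar P$ is a finite subgroup of $\SO(n)$. Put $L_P=\langle f_s:s\in P\rangle$.

\begin{lem}\label{free}
Every $u\in\bR^n_*$ has trivial stabilizer in $\bar P$ for some admissible $P$.
\end{lem}

\begin{proof}
For even $n$ take $\bar P=\{\pm I\}$. Let $n$ be odd, with standard basis $v_1,\dots,v_n$. If $u$ has two nonzero coordinates $i$ and $j$, put $V_1=\bR v_i$ and $V_2=\bR v_j$. If $u$ is a multiple of $v_i$, pick $j\neq i$ and put $V_1=\bR(v_i+v_j)$ and $V_2=\bR(v_i-v_j)$. Let $V_3=(V_1\oplus V_2)^\perp$.

Consider the three maps that are $1$ on one $V_l$ and $-1$ on the other two. They are signed permutation matrices of determinant $1$, and together with $I$ they form a group. This group fixes no nonzero vector. None of the three maps fixes $u$, since $u$ lies in no $V_l$.
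\end{proof}

\begin{lem}\label{linear}
Being standard is an open and closed condition on representations of $Q$ of dimension $n+1$. If $T$ is standard, then $H^1(Q;T)=0$, the fixed space $T^Q$ is a line, and $T^Q=T^P$ for every admissible $P$.
\end{lem}

\begin{proof}
For $n\ge3$ this is immediate, since $Q$ is finite and so has finitely many characters of a given degree.

Let $n=2$. Each generalized eigenspace of $c$ is $Q$-invariant, and $Q$ acts on it with determinant $1$ because $Q$ is perfect. So the eigenvalues of $c$ are sixth roots of unity, and its characteristic polynomial is locally constant. If $T$ is standard, it splits into the generalized eigenspaces $T_+\oplus T_-$. As $Q$ is perfect, it acts trivially on the line $T_+$, and $H^1(Q;T_+)=0$. A cocycle $\xi$ with values in $T_-$ satisfies $(c-1)\xi(g)=(g-1)\xi(c)$. Since $c-1$ is invertible on $T_-$, it is a coboundary. Finally $T^Q=T^c=T_+$.
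\end{proof}

The next lemma is a form of Stowe's theorem \cite{Stowe}. We give the proof because we need it at boundary points.

\begin{lem}\label{curve}
The set $Y$ is a neat $C^r$ submanifold of dimension one. Near each of its points it coincides with $\Fix(L_P)$, for every admissible $P$.
\end{lem}

\begin{proof}
By Lemma \ref{linear}, $Y$ is open in $\Fix(L)$. Let $w\in Y$ and $T=T_wW$. If $w\in\partial W$, then $Q$ acts on $T/T_w\partial W$ by positive scalars. This action is trivial because $Q$ is finite or perfect. The trivial representation occurs only once in $T$, so $T^Q$ is transverse to $\partial W$.

Take a chart with $w=0$. If $w\in\partial W$, extend the $f_s$ to $C^r$ maps on a full neighborhood of $0$. Define
\[
\Psi(x)=\bigl(f_s(x)-x\bigr)_{s\in\Sigma}\in T^\Sigma .
\]
The kernel of $D\Psi(0)$ is $T^Q$, and its image is the space $B^1$ of coboundaries. Let $\Pi\colon T^\Sigma\to B^1$ be a linear projection. By the implicit function theorem, $C=\{\Pi\Psi=0\}$ is, near $0$, a $C^r$ curve tangent to $T^Q$. It contains $\Fix(L)$.

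Suppose there are points $x_j\to0$ in $C\cap W$ with $\Psi(x_j)\neq0$. After passing to a subsequence, $\Psi(x_j)/|\Psi(x_j)|$ converges to a unit vector $\xi\in\ker\Pi$. For $C^1$ maps $g,h$ fixing $0$ we have
\[
gh(x)-x=\bigl(g(x)-x\bigr)+Dg(0)\bigl(h(x)-x\bigr)+o\bigl(|h(x)-x|\bigr)\qquad(x\to0).
\]
Hence $(g(x_j)-x_j)/|\Psi(x_j)|$ converges for every word $g$ in the $f_s^{\pm1}$, and the limits satisfy the cocycle identity. They vanish on $\cR$, so $\xi$ is a cocycle on $Q$. Since $H^1(Q;T)=0$, we get $\xi\in B^1\cap\ker\Pi=0$, a contradiction. Thus $\Fix(L)=C\cap W$ near $w$.

Using only the generators in $P$, the implicit function theorem likewise places $\Fix(L_P)$ in a $C^r$ curve tangent to $T^P=T^Q$. The part of this curve in $W$ contains $C\cap W$, so the two agree near $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{arcs}]
We make all our choices before considering an extension.

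\smallskip\noindent{\bf Step 1: The group $\Lambda$.}
Let $O=\{|x|>b\}$. Choose $\lambda\in\cD(\bR^n_*)$ that maps $\{|x|\ge1/2\}$ into $O$. Let $H$ be an envelope of $E\cup\cR\cup\{\lambda\}$ in $\cD(\bR^n_*)$. Since $H$ is finitely generated, it lies in $\cD(\{|x|>\delta\})$ for some $0<\delta<1/2$.

By Lemma \ref{free}, we can cover the unit sphere by open caps $\Omega_1,\dots,\Omega_l$ such that $\Omega_i$ is disjoint from its nontrivial translates under $\bar P_i$, for some admissible $P_i$. Let $C_i=\{tu:0<t<1,\ u\in\Omega_i\}$. The formula
\[
p_i(h)=\prod_{q\in\bar P_i}qhq^{-1}
\]
defines a homomorphism $p_i\colon\cD(C_i)\to\cD(B_1\setminus\{0\})$. Its image commutes with $L_{P_i}$, because $f_s=\bar s$ on $B_1$.

Choose compact sets $\Omega_i'\subset\Omega_i$ that still cover the sphere. Using the flow of an outward radial vector field, choose $\nu_i\in\cD(C_i)$ that preserves each ray, does not decrease $|x|$, and satisfies $|\nu_i(x)|>1/2$ whenever $|x|\ge\delta$ and $x/|x|\in\Omega_i'$. Then $\mu=p_1(\nu_1)\cdots p_l(\nu_l)$ maps $\{|x|\ge\delta\}$ into $\{|x|>1/2\}$. Consequently
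\[
H'=(\lambda\mu)H(\lambda\mu)^{-1}\subset\cD(O).
\]
Let $H''$ be an envelope in $\cD(O)$ of a finite generating set of $H'$. Let $H_i$ be an envelope of $\nu_i$ in $\cD(C_i)$. We define $\Lambda$ to be the group generated by $L$, $H$, $H''$ and the groups $p_i(H_i)$.

\smallskip\noindent{\bf Step 2: The elements $\mu$ and $H'$ fix $\alpha$ pointwise.}
Consider an extension of $\Lambda$ and a center $o$. This point is fixed by $\Lambda$. By Proposition \ref{stability}(a), the elements of $\cR$ are the identity near $o$ in $W$. The group $Q$ acts on $T_o\partial W$ by $s\mapsto\bar s$, and it acts trivially on the quotient line. So $o$ is regular. Let $\alpha$ be its component in $Y$.

For admissible $P$, let $Y_P$ be the set of points of $\Fix(L_P)$ near which $\Fix(L_P)$ is a neat $C^r$ curve. Let $\alpha_P$ be the component of $Y_P$ containing $o$. By Lemma \ref{curve} it contains $\alpha$. It is a connected $1$-manifold having $o$ as a boundary point, and it is preserved by every element of $\Lambda$ that commutes with $L_P$.

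In particular $H_i$ acts on $\alpha_{P_i}$ through $p_i$. By Proposition \ref{stability}(b), $p_i(\nu_i)$ fixes $\alpha$ pointwise, and hence so does $\mu$. Likewise $H''$ commutes with $L$, since their supports are disjoint. So it acts on $\alpha_{P_1}$, and $H'$ fixes $\alpha$ pointwise.

\smallskip\noindent{\bf Step 3: The curve $\alpha$ is a compact arc.}
We have $\lambda\in H\subset\langle\lambda,\mu,H'\rangle$. By Step 2, it follows that
\[
\alpha\cap\Fix(\lambda)=\alpha\cap\Fix(H).
\]
This set is closed in $\alpha$ and contains $o$. It is also open in $\alpha$, because $\lambda$ is the identity near $\Fix(H)$. Hence $H$ fixes $\alpha$ pointwise, and therefore fixes its closure $\bar\alpha$ pointwise. It follows that the elements of $E\cup\cR$ are the identity near $\bar\alpha$. By Lemma \ref{linear}, every point of $\bar\alpha$ is then regular, so $\bar\alpha=\alpha$.

Thus $\alpha$ is a compact connected $1$-manifold with nonempty boundary, and it has a second endpoint $o'\in\partial W$. Since $L$ acts nontrivially on $T_{o'}\partial W$, we have $o'=e_i(x)$ for some $i$ and some $|x|\le b$. The map $\lambda$ moves every point with $1/2\le|x|\le b$, and the only point of $B_1$ fixed by $L$ is $0$. So $o'$ is a center.
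\end{proof}

\subsection*{Application to the bordism problem}
Proposition \ref{arcs} pairs off the centers, which already shows that $k$ is even. To compare orientations at the two ends of an arc, we orient its normal bundle.

\begin{proof}[Proof of Theorem \ref{main}]
We will choose $\Gamma_n$ to contain a group $\Lambda$ given by Proposition \ref{arcs}. Let $\alpha$ be an arc joining $e_i(0)$ to $e_j(0)$. It suffices to find an orientation of the normal bundle of $\alpha$ that corresponds to the same orientation of $\bR^n$ under $De_i(0)$ and under $De_j(0)$. Indeed, a tangent field along $\alpha$ points inward at one end and outward at the other. So if $W$ is oriented, exactly one of $e_i$ and $e_j$ then preserves orientation.

\smallskip\noindent{\bf Case 1: $n$ is even.}
Take $E=\emptyset$ and $\Gamma_n=\Lambda$. For $n\ge4$, let $\rho\in Q$ be a lift of multiplication by $\sqrt{-1}$ on $\bC^{n/2}$. For $n=2$, let $\rho=q_1$, so that $\rho^2=c$. At each point of $\alpha$, the map induced by $Df_\rho$ on the normal space is diagonalizable over $\bC$ with eigenvalues $\pm\sqrt{-1}$. It therefore defines a complex structure on the normal bundle. This structure equals $\bar\rho$ at both ends, so it gives the required orientation.

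\smallskip\noindent{\bf Case 2: $n$ is odd.}
Write $\bR^n=\bC^m\times\bR$, and call $\{0\}\times\bR$ the vertical axis. Let $\gamma(t)$ be multiplication by $e^{\sqrt{-1}\,\pi t/2}$ on the factor $\bC^m$. Let $\rho\in Q$ be the class of this path for $0\le t\le1$.

Choose a radial, compactly supported smooth function $\psi\ge0$ equal to $3b$ on $B_{5b}$. Let $\tau$ be the time-one map of $\psi$ times the upward unit vector field. Then $\tau$ commutes with $\bar\rho$, and the sets $\tau^j(B_b)$ are pairwise disjoint. The points $y_j=\tau^j(0)$, $j\ge0$, move strictly up the axis toward a limit $y_\infty$.

Choose $b'$ with $\tau\in\cD(B_{b'})$, and put $R(x)=\gamma(\beta(|x|))x$, where $\beta$ is a cutoff function equal to $1$ on $[0,b'+1]$. Then $R$ commutes with $\tau$, and $Rf_\rho^{-1}\in\cD(\bR^n_*)$. Since $\pi_1\SO(n)=\bZ/2$, the loop $\gamma|_{[0,8]}$ is nullhomotopic, so $R^8\in\cD(\{|x|>b'\})$. Let $H_R$ be an envelope of $R^8$ in this group. It commutes with $\tau$. Let $E$ consist of $Rf_\rho^{-1}$ and a finite generating set of $H_R$, and set $\Gamma_n=\langle\Lambda,\tau\rangle$.

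Now consider an extension, an arc $\alpha$ as above, and the arcs $\alpha_j=\tau^j(\alpha)$ for $j\ge0$. We claim that they are pairwise disjoint. At a common point of $\alpha_j$ and $\alpha_{j'}$, with $j\neq j'$, the commuting groups $\tau^jL\tau^{-j}$ and $\tau^{j'}L\tau^{-j'}$ would give two commuting standard representations. But $Q$ is absolutely irreducible on $\bR^n$, so the commutant of a standard representation is abelian, whereas its image is not. This proves the claim.

Let $J,J'\subset\partial W$ be the copies of the segment $[0,y_\infty]$ in the two charts containing the ends of $\alpha$. The arc $\alpha_j$ joins the two copies of $y_j$. Let $X$ be the closure of $J\cup J'\cup\bigcup_j\alpha_j$, a compact connected set. Both $R$ and $H_R$ fix $\alpha$ pointwise and commute with $\tau$. They also fix $J$ and $J'$ pointwise, so they fix $X$ pointwise. By Proposition \ref{stability}(a), $X$ lies in the interior $V$ of $\Fix(R^8)$.

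On $V$ the map $R$ has finite order, so $\Fix(R)\cap V$ is a neat submanifold and the eigenvalues of $DR$ along it are locally constant. Let $F$ be its component containing $X$. Evaluating at a center, we see that $F$ is a surface and that $DR$ is a complex structure on its normal bundle, equal to the standard one on $\bC^m$ at both ends of $\alpha$. It remains to show that the upward directions of $J$ and $J'$ point to the same side of $\alpha$ in $F$.

Suppose they point to opposite sides. Since $\tau$ preserves $F$ and the upward directions, the same is true for every $\alpha_j$. Let $\ell_j$ be the loop formed by $\alpha_j$, $\alpha_{j+1}$ and the segments of $J$ and $J'$ between them. The loops $\ell_j$ and $\ell_{j+1}$ meet exactly along $\alpha_{j+1}$. The first leaves this arc downward at both ends, and the second leaves it upward at both ends. By our assumption they exchange sides along it, so their intersection number mod $2$ is $1$. Loops whose indices differ by at least $2$ are disjoint. Hence
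\[
\ell_{3j}\cdot\ell_{3j'+1}=\delta_{jj'}\pmod 2,
\]
and the classes $[\ell_{3j}]$ are linearly independent in $H_1(F;\bZ/2)$. This is impossible, because all these loops lie in $X$, which is contained in a compact subsurface of $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bordism}]
Fix an orientation preserving embedding $\bR^n\to M$. Part (1) follows by applying Theorem \ref{main} to a disjoint union of copies of $M$.

For (2) we use a standard wreath product construction. Choose a ball $B$ with $\Gamma_n\subset\cD(B)$. Since $\cD(B)$ is perfect, $\Gamma_n\subset[A,A]$ for some finitely generated $A\subset\cD(B)$. Choose $t\in\cD(\bR^n)$ such that the sets $t^j(B)$, $j\in\bZ$, are pairwise disjoint. Let $\Gamma_n^*\subset\prod_{j\ge0}\cD(\bR^n)$ be generated by the sequences $(t)_j$, $(a)_j$ and $(t^jat^{-j})_j$, for $a\in A$. This group is finitely generated and torsion-free.

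The commutator of $(a)_j$ and $(t^{j-i}a't^{i-j})_j$ equals $[a,a']$ in coordinate $i$ and is trivial in all other coordinates. So $\Gamma_n^*$ contains a copy of $\Gamma_n$ in each coordinate. The coordinate projections define actions $\rho_j$ on $M$. Suppose that $\sum_jk_j[\rho_j]=0$. Restricting a nullbordism to the $i$-th copy of $\Gamma_n$ and applying Theorem \ref{main} gives $k_i=0$.
\end{proof}

\section{Finite order elements of Thompson's group}

We now prove Theorem \ref{Thompson}. This section does not depend on the previous two. We use the following facts about $G'$, for which see \cite{CFP}, with arcs of the circle described in the coordinates of the piecewise linear action. The group $G'$ is finitely generated, infinite and simple. For an open arc $I$ with distinct dyadic endpoints, let $G_I$ be the subgroup of elements with compact support in $I$. Then $G_I$ is infinite and simple, and it moves any point of $I$ arbitrarily close to either endpoint.

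The group $G'$ also contains a copy of $\bQ/\bZ$ \cite{BKM}. We fix one, let $C_p$ be its subgroup of prime order $p$, and put $A_p=(C_p)^n\subset(G')^n$. These groups commute with one another and act freely on $T^n$.

Suppose that an extension to $W$ as in Theorem \ref{Thompson} exists. We may assume that every component of $W$ has nonempty boundary. Then the action preserves each component and its orientation. Recall that a $C^1$ action of a finite group is linearizable near each fixed point.

\begin{lem}\label{primes}
There is a point $w\in W$ that is fixed by a nontrivial element of $A_p$ for infinitely many primes $p$.
\end{lem}

The proof uses a theorem of Browder \cite{Browder83}: if a finite group $A$ acts freely on a connected CW complex $X$ of dimension $d$, then $|A|$ divides the product of the exponents of the groups $H^{j+1}(A;H_j(X;\bZ))$ for $1\le j\le d$. The consequence we draw from it for large primes is also noted in \cite{Mundet}.

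\begin{proof}
Choose a prime $p_1$ not dividing $k$. By the K\"unneth formula, the classifying map of the covering $T^n\to T^n/A_{p_1}$ sends the fundamental class to a nonzero element of $H_n(\mathrm BA_{p_1};\bZ/p_1)$. If $A_{p_1}$ acted freely on $W$, the quotient $W/A_{p_1}$ would show that $k$ times this element vanishes. So some nontrivial $g_1\in A_{p_1}$ has a nonempty fixed set $X_1$. This set is a closed submanifold of the interior of $W$. Its components have dimension at most $n-1$, since $g_1$ preserves orientation and is nontrivial on every component of $W$.

Suppose we have found nontrivial elements $g_i\in A_{p_i}$, for $i\le j$, whose common fixed set $X_j$ is nonempty. Every $A_p$ acts on the closed manifold $X_j$. The automorphism group of the finitely generated abelian group $H_*(X_j;\bZ)$ has elements of only finitely many prime orders. So for a large prime $p>p_j$, the group $A_p$ acts trivially on homology, and in particular it preserves each component. With trivial coefficients, the cohomology of $A_p$ in positive degrees is annihilated by $p$. If the action on $X_j$ were free, Browder's theorem would give $p^n\mid p^{n-1}$. Hence some nontrivial $g_{j+1}\in A_p$ fixes a point of $X_j$, and we set $p_{j+1}=p$.

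The nested compact sets $X_j$ have a common point $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thompson}]
The elements given by Lemma \ref{primes} commute and have finite order, so their derivatives at $w$ are simultaneously diagonalizable over $\bC$. Only finitely many subspaces of $T_wW$ can therefore occur as their fixed spaces. Choose two of these elements, $g$ and $g'$, with different prime orders and the same fixed space. The components through $w$ of $\Fix(g)$, $\Fix(g')$ and $\Fix(g)\cap\Fix(g')$ are closed manifolds of the same dimension, so they are equal. Call this manifold $F$.

Choose a factor $G$ of $(G')^n$ in which $g$ has a nontrivial coordinate $a$, and let $a'$ be the coordinate of $g'$ in this factor. We claim that $G$ preserves $F$.

Call a dyadic arc $I$ \emph{short} if it is disjoint from its nontrivial translates under the finite group $\langle a,a'\rangle$. Every point lies in a short arc. For short $I$ and $h\in G_I\subset G$, put
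\[
\phi(h)=\prod_{s\in\langle a\rangle}shs^{-1},\qquad \phi'(h)=\prod_{s\in\langle a'\rangle}shs^{-1}.
\]
These are homomorphisms $G_I\to G$. The image of $\phi$ commutes with $g$, so it permutes the finitely many components of $\Fix(g)$. As $G_I$ is infinite and simple, $\phi(G_I)$ preserves $F$. Using $g'$ in place of $g$, we see that $\phi'(G_I)$ preserves $F$ too. Since $\langle a\rangle\cap\langle a'\rangle$ is trivial, we have $[\phi(h_1),\phi'(h_2)]=[h_1,h_2]$. Thus $G_I=[G_I,G_I]$ preserves $F$.

Suppose that two dyadic arcs $I$ and $J$ overlap, neither contains the other, and their union is an arc. Then every element of $G_{I\cup J}$ is conjugated into $G_I$ by an element of $G_J$. It follows by induction that $G_I$ preserves $F$ for every dyadic arc $I$. These subgroups generate a nontrivial normal subgroup of $G$, which must be $G$. This proves the claim.

Since $g$ fixes $F$ pointwise, so does $[g,h]=[a,h]$ for every $h\in G$. Some of these commutators are nontrivial, so by simplicity $G$ fixes $F$ pointwise. Its derivative at $w$ is a linear representation of a finitely generated infinite simple group, and is trivial by Malcev's theorem. The finite order element $a\in G$ is therefore the identity on the component of $W$ containing $w$. This is a contradiction, since $a$ acts freely on $\partial W$.
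\end{proof}

\subsection*{Discussion: lower regularity}
Theorem \ref{main} fails in class $C^0$ and holds in class $C^{1+\theta}$ for every $\theta>0$, but we have not been able to decide the case $C^1$. The H\"older condition is needed only for Lemma \ref{commutators}, where it controls the derivatives of long commutators. A $C^1$ version of Proposition \ref{stability} would therefore answer the following question.

\begin{problem}
Let $n\geq2$. Is there a finitely generated subgroup of $\cD(\bR^n)$ for which Theorem \ref{main} holds with $r=1$?
\end{problem}

\end{document}
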